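\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{df}{\par\smallskip\textbf{Definition.}}{\par\smallskip}
\renewenvironment{proof}{\par$\square\quad$}{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{On the orbit space of a finite extension of a torus:\\
a short proof of Styrt's theorem}
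\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\begin{df}
By a \emph{manifold} we mean a topological manifold without boundary. An orthogonal operator $g$ is a \emph{reflection} if $\rk(E-g)=1$ and a \emph{pseudoreflection} if $\rk(E-g)=2$. Here $E$ is the identity operator.
\end{df}

Let $V$ be a Euclidean space and $G\subset\Or(V)$ a compact group. When is $V/G$ a manifold? For finite groups generated by pseudoreflections it always is, by a theorem of Mikhailova~\cite{Mi} (see also~\cite{La2}), and Lange~\cite{La} found all finite groups with this property. Styrt~\cite{St1} studied groups whose identity component $G^0$ is a torus. We give a short proof of his main theorem.

From now on $G^0$ is a torus of dimension $m$ with Lie algebra $\gf$. For $v\in V$ let $G_v$ be the stabilizer and $N_v:=(\gf v)^\perp$ the normal space to the orbit. Put
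\[
\omega(g):=\rk(E-g)-\rk\bigl(E-\Ad(g)\bigr),\qquad
\Omega:=\bigl\{g\in G:\omega(g)\in\{0,2\}\bigr\}.
\]
If $G_v$ is finite, then $\gf v\cong\gf$ as $G_v$-modules, and so
\begin{equation}\label{normal}
\omega(g)=\rk\bigl((E-g)|_{N_v}\bigr)\qquad(g\in G_v).
\end{equation}

Decompose $V$ into an orthogonal sum of irreducible $G^0$-modules. A two-dimensional summand has a nonzero weight $\la\in\gf^*$, defined up to sign, and a one-dimensional summand has weight $0$. Let $P$ be the set of these weights, counted with multiplicities. It spans $\gf^*$, because the action is faithful.

\begin{df}
A finite set of vectors with multiplicities is \emph{$2$-stable} if deleting at most two vectors never decreases its span. It is \emph{indecomposable} if it cannot be split into two parts whose spans are nonzero and have zero intersection.
\end{df}

In a sum $V\oplus\R^d$ the group acts trivially on $\R^d$.

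\begin{theorem}\label{main}
Let $P$ be indecomposable, $2$-stable and free of zeros.
\begin{enumerate}
\item If $m>1$ and $(V\oplus\R^d)/G$ is a manifold for some $d\ge0$, then:
\begin{enumerate}
\item[\rm(a)] $P$ consists of $m+2$ weights;
\item[\rm(b)] $V$ is an orthogonal sum of $G^0$-invariant planes $W_1,\dots,W_{m+2}$ permuted by $G$; the subspace $W_1\oplus\dots\oplus W_m$ is $G$-invariant, and if $m>2$, so is every $W_i$;
\item[\rm(c)] some $g\in G$ preserves every $W_i$ and has $\Ad(g)=-E$;
\item[\rm(d)] $G_v=\langle G_v\cap\Omega\rangle$ whenever $G_v$ is finite.
\end{enumerate}
\item If $m>0$ and {\rm(a)--(d)} hold, then $V/G$ is homeomorphic to $\R^{m+4}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.3]{St1}, whose first part assumes more, namely that the quotient is a smooth manifold with a piecewise smooth quotient map. The second part will follow from an explicit description of the quotient.

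\begin{theorem}\label{model}
Let $m>0$, and let $P$ be $2$-stable and consist of $n=m+2$ nonzero weights. Suppose that $V$ is an orthogonal sum of $G^0$-invariant planes $W_1,\dots,W_n$ permuted by $G$, and that {\rm(c)} holds. Let $L\subset G$ be the subgroup preserving every $W_i$. Then there is a $G/L$-equivariant homeomorphism
\[
V/L\cong\{r\in\R^n:r_1+\dots+r_n=0\}\oplus\R^3,
\]
where $G/L$ permutes the coordinates $r_i$ as it permutes the planes, and acts orthogonally on $\R^3$.
\end{theorem}

The case $G=L$ also gives \cite[Theorem~1.4]{St1}.

In \cite{St1} sufficiency is proved by induction on $m$. The conditions are shown to pass to slice representations, Mikhailova's theorem is applied at points with finite stabilizer, and the quotient of the unit sphere is then recognized as a sphere from homotopy data. The later paper \cite{St2} quotes this half, and proves necessity again, for homology manifolds, with the help of Lange's classification. The treatment by Ayzenberg and Gorchakov~\cite{AG} concerns connected groups.

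The proof below needs no induction, no sphere recognition, and neither Mikhailova's theorem nor Lange's. For sufficiency we write down a homeomorphism. For necessity we use two short homological lemmas. In both directions the group $G$ is controlled by its action on a single plane, the Gale dual of $P$.

Several ingredients are borrowed. The route to (a) through one-dimensional stabilizers, including Lemma~\ref{three} and the idea of its proof, is due to Styrt~\cite[\S3]{St2}. Lemma~\ref{finite} is a known consequence of \cite{La} (see \cite[\S1]{St2}); we prove it directly by a standard covering argument, versions of which appear in \cite{St1,St2}. Counting ranks cycle by cycle, as in Lemma~\ref{omega}, is done in \cite[\S5]{St1}. For $\Or_2$ acting on $(\R^2)^3$, Theorem~\ref{model} is the conical form of the Kuiper--Massey theorem $\Cb P^2/\mathrm{conj}\cong S^4$ \cite{Ku,Ma}. The view of such a quotient as a family of spheres $\T^2/{\pm1}$ degenerating over the boundary of a polyhedron comes from the extensions of that theorem to toric and quasitoric surfaces by Finashin and Ayzenberg; see \cite[\S5]{Ay}, and \cite[\S2]{Ay} for the analogous picture with circles.

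\section{Auxiliary facts}

We use the following textbook results. Cohomology is \v Cech cohomology, and $H_c^*$ has compact supports.
\begin{itemize}
\item \emph{Slices} \cite[Ch.~II]{Br}. For $v\in V$, the space $(N_v\oplus\R^d)/G_v$ is homeomorphic to an open subset of $(V\oplus\R^d)/G$.
\item \emph{Duality} \cite[Ch.~6]{Sp}. If $Z$ is closed in an oriented $p$-manifold $X$, then $H_j(X,X\setminus Z)\cong H_c^{p-j}(Z)$.
\item \emph{Transfer} \cite[Ch.~III]{Br}. If a finite group $F$ acts on a locally compact Hausdorff space $X$, then $H_c^*(X/F;\Q)=H_c^*(X;\Q)^F$.
\item If a circle acts smoothly on a compact manifold with finite stabilizers, then the orbit space has the rational cohomology of the Borel construction (by the Vietoris--Begle theorem).
\end{itemize}
The quotient of a vector space by a compact linear group is a cone. So it is contractible, and it is orientable if it is a manifold. In the next two lemmas the actions need not be faithful.

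\begin{lemma}\label{finite}
Let a finite solvable group $F$ act orthogonally on a space $N$. If $N/F$ is a manifold, then $F$ is generated by the elements $f$ with $\rk(E-f)\le2$.
\end{lemma}

\begin{proof}
These elements generate a normal subgroup $F'$. Put $p:=\dim N$, $X:=N/F$ and $Z:=\bigcup_{f\notin F'}N^f$. The set $Z$ is a finite union of subspaces of codimension at least $3$. Hence $N\setminus Z$ is connected, and
\[
H_1\bigl((N\setminus Z)/F\bigr)\cong H_2\bigl(X,(N\setminus Z)/F\bigr)\cong H_c^{p-2}(Z/F)=0.
\]
The group $F/F'$ acts freely on the connected space $(N\setminus Z)/F'$, so it is a quotient of $\pi_1\bigl((N\setminus Z)/F\bigr)$. It is therefore perfect. Being also solvable, it is trivial.
\end{proof}

\begin{lemma}\label{circle}
Let a one-dimensional compact Lie group $J$ act orthogonally on a space $N$, and let $N_0:=N^{J^0}$ have codimension $2k$, where $k\ge3$. If $N/J$ is a manifold, then $k=3$ and $J$ is not commutative.
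\end{lemma}

\begin{proof}
For $h\in J$ put $\delta(h):=\det(h|_{N_0})=\pm1$ and $\varepsilon(h):=\Ad(h)=\pm1$. Let $Q$ be the quotient of the unit sphere of $N_0^\perp$ by the circle $J^0$, which acts there with finite stabilizers. Let $x$ generate $H^2(BJ^0;\Q)$. The Euler class of $N_0^\perp$ is a nonzero multiple of $x^k$, so the Gysin sequence gives $H^*(Q;\Q)=\Q[x]/(x^k)$. By naturality, $h$ multiplies $x$ by $\varepsilon(h)$.

The space $N/J^0$ is the product of $N_0$ and the open cone over $Q$. Thus $H_c^*(N/J^0;\Q)$ is a sum of $k-1$ lines. The $j$th line ($1\le j\le k-1$) has degree $\dim N_0+2j+1$, and $J$ acts on it by the character $\delta\varepsilon^j$.

By duality, $H_c^*(N/J;\Q)$ is one line, of degree $\dim N-1=\dim N_0+2k-1$. By transfer, $\delta\varepsilon^j$ is therefore trivial for $j=k-1$ and nontrivial for $1\le j<k-1$. Taking $j=k-2$ gives $\varepsilon\ne1$, so $J$ is not commutative. Since $\delta\varepsilon^{k-3}=\delta\varepsilon^{k-1}$, we also get $k-3<1$.
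\end{proof}

\section{The basic example}

\begin{df}
Let $\ell_+$ and $\ell_-$ be diameters of the closed unit disc $\Db\subset\R^2$. The \emph{folded cylinder} $B$ is obtained from $\Db\times[-1,1]$ by identifying each point of $\Db\times\{\pm1\}$ with its mirror image in $\ell_\pm\times\{\pm1\}$. Its \emph{side} $S$ is the image of $\partial\Db\times[-1,1]$. Its \emph{symmetries} are the elements of $\Or_2\times\Or_1$ preserving $(\ell_+\times\{1\})\cup(\ell_-\times\{-1\})$.
\end{df}

\begin{lemma}\label{fold}
There is a homeomorphism of $B$ onto the closed cone over $S$ which is the identity on $S$ and commutes with all symmetries.
\end{lemma}

\begin{proof}
On the half $\pm t\ge0$ of the cylinder take orthonormal coordinates $(x,y)$ in $\R^2$ with the $x$-axis along $\ell_\pm$. In these coordinates put
\[
\Phi(x,y,t):=\bigl(x,\ (1-|t|)y,\ t(1+|y|)\bigr).
\]
This does not depend on the directions of the axes, and it is the identity for $t=0$. So $\Phi\colon\Db\times[-1,1]\to\R^3$ is continuous and commutes with the symmetries.

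Consider the half $t\ge0$; the other half is alike. Fix $x$ and put $a:=\sqrt{1-x^2}$. In the plane with this value of $x$, the vertical segment over $y\in[-a,a]$ is mapped affinely onto the segment from $(y,0)$ to $(0,1+|y|)$. These segments are disjoint, except that those for $y$ and $-y$ share their upper end. They fill the triangle with vertices $(\pm a,0)$ and $(0,1+a)$, which is a segment if $a=0$. Hence $\Phi$ induces a homeomorphism of $B$ onto a compact set $M\subset\R^3$. The two halves of $M$ meet along $\Db\times\{0\}$, and $\partial M$ is the union of the lateral sides of the triangles, that is, $\Phi(S)$.

The triangles grow as $|x|$ decreases, so $sM$ lies in the interior of $M$ for $0\le s<1$. Thus every ray from the origin meets $\partial M$ exactly once, and $(s,p)\mapsto s\Phi(p)$ is an equivariant homeomorphism of the cone over $S$ onto $M$.
\end{proof}

\section{Systems of vectors}

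\begin{lemma}[{cf.\ \cite[\S3]{St2}}]\label{three}
Let $\la_1,\dots,\la_n$ be an indecomposable system of nonzero vectors spanning a space of dimension $m>0$. If every hyperplane spanned by some of them omits exactly three of them, then $n=m+2$.
\end{lemma}

\begin{proof}
We may assume that $\la_1,\dots,\la_m$ is a basis. For each $i\le m$ exactly two of the remaining vectors have a nonzero $i$th coordinate; join these two by an edge labelled $i$. The resulting graph on $n-m\ge2$ vertices is connected. Otherwise its components, each taken with the basis vectors labelling its edges, would decompose the system.

If $n-m\ge3$, there are edges $\{\la_a,\la_b\}$ and $\{\la_b,\la_c\}$ with $a\ne c$. Let $i$ and $j$ be their labels, and let $U$ be the span of the other $m-2$ basis vectors. Modulo $U$, the vector $\la_a$ is a nonzero multiple of $\la_i$, the vector $\la_c$ is a nonzero multiple of $\la_j$, and $\la_b$ is a multiple of neither. So the hyperplane $U+\R\la_b$ omits the four vectors $\la_i,\la_j,\la_a,\la_c$, a contradiction.
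\end{proof}

\section{Representations with $m+2$ weights}\label{gale}

In this section $m>0$, the set $P$ is $2$-stable and consists of $n=m+2$ nonzero weights, and $V$ is an orthogonal sum of $G^0$-invariant planes $W_1,\dots,W_n$ permuted by $G$. Let $\si(g)$ be the permutation induced by $g$. Identify each $W_i$ isometrically with $\Cb$. Then $G^0$ lies in the diagonal torus $\T^n$, and $G$ normalizes $\T^n$. Put
\[
L:=\Ker\si,\qquad D:=G\cap\T^n,\qquad K:=\{z\in V:|z_1|=\dots=|z_n|=1\}.
\]

By $2$-stability, any $m$ weights form a basis of $\gf^*$. So the projection of $G^0$ to any $m$ factors of $\T^n$ is surjective and has finite kernel. This has three consequences.
\begin{enumerate}
\item[(i)] A vector with at most two zero coordinates has a finite stabilizer.
\item[(ii)] If $z$ has at least two zero coordinates, then $G^0z$ contains every $z'$ with $|z'_i|=|z_i|$ for all $i$.
\item[(iii)] The coordinate axes of $\tf:=\Lie\T^n$ project to $n$ distinct lines $\af_1,\dots,\af_n$ in the plane $\af:=\tf/\gf$.
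\end{enumerate}
Conjugation gives an action of $G$ on $\tf$, and hence a representation $\rho$ on $\af$ with $\rho(g)\af_i=\af_{\si(g)i}$. Fix an invariant inner product, so that $\rho\colon G\to\Or_2$.

If $g\in L$, then $g$ acts on the $i$th axis of $\tf$, and on $\af_i$, by the sign $\det(g|_{W_i})$. A plane operator with three invariant lines is scalar, so these signs coincide. It follows that
\begin{equation}\label{kernels}
L=\rho^{-1}\{\pm E\},\qquad D=\Ker\rho,\qquad \text{(c)}\iff -E\in\rho(G).
\end{equation}
Since $D$ is commutative and $\Or_2$ is solvable, \emph{the group $G$ is solvable}.

\begin{lemma}\label{omega}
If $\omega(g)\le2$, then $g\in\Omega$. If in addition $g\notin L$, then $\si(g)$ is a transposition, $\rho(g)$ is a reflection, and $g$ fixes a point of $K$.
\end{lemma}

\begin{proof}
Take a cycle of $\si(g)$ of length $l\ge1$ containing an index $i$. The rank of $E-g$ on the sum of the corresponding planes of $V$, and on the sum of the corresponding axes of $\tf$, is as follows:
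\[
\begin{array}{l|c|c|c}
g^l|_{W_i}&\text{in }V&\text{in }\tf&\text{difference}\\ \hline
\text{identity}&2l-2&l-1&l-1\\
\text{reflection}&2l-1&l&l-1\\
\text{nontrivial rotation}&2l&l-1&l+1
\end{array}
\]
Let $\nu$ be the number of cycles of the third kind. Since $\tf\cong\gf\oplus\af$ as $G$-modules,
\[
\omega(g)=\sum_{\text{cycles}}(l-1)+2\nu+\rk\bigl(E-\rho(g)\bigr).
\]
For $g\in L$ this number is even and nonnegative. For $g\notin L$ the first and last terms are positive, so $\omega(g)\le2$ forces both to equal $1$, and $\nu=0$. In that case each cycle carries a nonzero fixed vector of $g$, whose coordinates along the cycle have equal moduli. Rescaling these vectors and adding them gives a fixed point in $K$.
\end{proof}

\begin{lemma}\label{generate}
If {\rm(d)} holds, then $\si(G)$ is generated by $\si(\Omega)$.
\end{lemma}

\begin{proof}
Given $g\in G$, it suffices to find $v$ with finite stabilizer such that $gv\in G^0v$. Then $g\in G^0G_v\subset G^0\langle\Omega\rangle$.

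Suppose that $\rho(g)$ is a nontrivial rotation. On the two-dimensional torus $K/G^0$, the element $g$ acts by an affine map with linear part $\rho(g)$. As $E-\rho(g)$ is invertible, this map has a fixed point, and we take $v\in K$ above it.

Otherwise $\rho(g)^2=E$. Then $\si(g)^2$ is trivial, so $\si(g)$ preserves some pair of indices. Let $v$ have zeros in these two places and ones elsewhere. By (ii), $gv\in G^0v$. In both cases $G_v$ is finite by (i).
\end{proof}

\section{Proof of the main theorem}

\subsection{Necessity}

Assume the hypotheses of part 1. Write $V=W_1\oplus\dots\oplus W_n$, where the $W_i$ are orthogonal $G^0$-invariant planes with weights $\la_i$. By the slice theorem, all the spaces $(N_v\oplus\R^d)/G_v$ are manifolds.

\smallskip
\emph{Condition} (a). Let $\Pi\subset\gf^*$ be a hyperplane spanned by weights. By $2$-stability it omits $k\ge3$ weights. Take any $v$ whose component in $W_i$ is nonzero exactly when $\la_i\in\Pi$. Then $\Lie G_v$ is the line annihilated by $\Pi$. The fixed space of $G_v^0$ in $V$ is $\bigoplus_{\la_i\in\Pi}W_i$, and it contains $\gf v$. So the fixed space of $G_v^0$ in $N_v\oplus\R^d$ has codimension $2k$. By Lemma~\ref{circle},
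\begin{equation}\label{noncomm}
k=3\quad\text{and}\quad G_v\text{ is not commutative.}
\end{equation}
Lemma~\ref{three} now gives $n=m+2$.

Any $m\ge2$ weights are then linearly independent. Hence the $W_i$ are the isotypic components of $G^0$, and $G$ permutes them. Thus Section~\ref{gale} applies.

\smallskip
\emph{Condition} (d). A finite stabilizer $G_v$ is solvable, because $G$ is. By Lemma~\ref{finite} and \eqref{normal}, it is generated by elements with $\omega(g)\le2$. These lie in $\Omega$ by Lemma~\ref{omega}.

\smallskip
\emph{Condition} (b). By Lemmas \ref{omega} and~\ref{generate}, $\si(G)$ is generated by transpositions $\si(g)$ for which $\rho(g)$ is a reflection. Such a reflection preserves $m$ of the lines $\af_i$, but it has only two invariant lines. So $\si(G)$ is trivial if $m>2$.

Let $m=2$. No $\si(g)$ is a $3$-cycle, for then $\rho(g)$ would preserve the fourth line and hence satisfy $\rho(g)^2=E$. Thus distinct transpositions in $\si(G)$ are disjoint. After renumbering, $\si(G)\subset\langle(12),(34)\rangle$.

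\smallskip
\emph{Condition} (c). Suppose that $-E\notin\rho(G)$. By \eqref{kernels}, $L=D$ and $\rho(G)\cong\si(G)$. Every subgroup $\Z_2\times\Z_2$ of $\Or_2$ contains $-E$. So either $\si(G)$ is trivial, or $m=2$ and we may assume that $\si(G)=\langle(12)\rangle$. Take $v=(1,\dots,1,0,0,0)$. In both cases $G_v\subset L=D$, so $G_v$ is commutative. This contradicts \eqref{noncomm} for the hyperplane spanned by $\la_1,\dots,\la_{m-1}$.

This proves part 1 of Theorem~\ref{main}.

\subsection{Sufficiency}

We first prove Theorem~\ref{model}. Assume its hypotheses, and keep the notation of Section~\ref{gale}.

The space $K/D$ is a flat two-dimensional torus, on which $g\in G$ acts by an isometry with linear part $\rho(g)$. By (c) and \eqref{kernels}, $L/D$ has order two, and its generator has linear part $-E$. Take one of its fixed points as the origin. Then $K/D=\af/\Lambda$ for a lattice $\Lambda$, and
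\[
S:=K/L=\af/\Gamma,\qquad \Gamma:=\{x\mapsto\pm x+l:\ l\in\Lambda\}.
\]
The finite group $G/L$ acts faithfully on $S$. Indeed, an isometry of $\af$ preserving every $\Gamma$-orbit belongs to $\Gamma$, and so has linear part $\pm E$.

The Weierstrass function of $\Lambda$ identifies $S$ with the Riemann sphere. An element $g$ acts on it holomorphically if $\det\rho(g)=1$, and antiholomorphically otherwise. A finite group of such transformations fixes a point of hyperbolic $3$-space, and hence is conjugate to a subgroup of $\Or_3$. We may therefore \emph{identify $S$ with the boundary of the closed unit ball $\Bb\subset\R^3$ so that $G/L$ acts orthogonally}.

Put
\[
K_i:=\{z\in V:\ |z_i|\le1,\ |z_j|=1\text{ for }j\ne i\},\qquad B_i:=K_i/L\supset S.
\]

\begin{lemma}\label{balls}
There are homeomorphisms $h_i\colon B_i\to\Bb$, equal to the identity on $S$, such that $h_{\si(g)i}\circ g=g\circ h_i$ for all $g\in G$.
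\end{lemma}

\begin{proof}
Fix $i$. Multiplying the $i$th coordinate by $s\in[0,1]$ gives a surjection $[0,1]\times S\to B_i$. Its only identifications occur at $s=0$, where the image in $S$ of each line parallel to $\af_i$ is collapsed to a point.

The line $\af_i$ is tangent to a circle subgroup of $\T^n/D$, so it is rational with respect to $\Lambda$. Choose affine coordinates $(\varphi,t)$ on $\af$ with orthogonal axes, the $\varphi$-axis being parallel to $\af_i$. Normalize $\varphi$ so that $\Lambda\cap\af_i$ shifts it by $2\pi\Z$. The group $\Gamma$ acts on $t$ as an infinite dihedral group, with kernel $\Lambda\cap\af_i$. Normalize $t$ so that this dihedral group is generated by the reflections in the points $\pm1$.

Then $S$ is the cylinder $(\R/2\pi\Z)\times[-1,1]$ with each boundary circle folded by a reflection. Reading $(s,\varphi)$ as polar coordinates in $\Db$, we see that $B_i$ is a folded cylinder with side $S$.

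An element $g$ with $\si(g)i=i$ preserves $s$. Its action on $S$ lifts to an isometry of $\af$ that normalizes $\Gamma$ and preserves the direction $\af_i$. This lift permutes the lines $t\in1+2\Z$. After composition with an element of $\Gamma$ it preserves the strip $|t|\le1$, and then it has the form $(\varphi,t)\mapsto(\pm\varphi+\varphi_0,\pm t)$, with independent signs. So $g$ acts on $B_i$ by a symmetry of the folded cylinder.

Since $\Bb$ is the cone over $S$, Lemma~\ref{fold} gives a homeomorphism $h_i$ commuting with all such $g$. Do this for one index $i$ in each orbit of $\si(G)$, and put $h_{\si(g)i}:=gh_ig^{-1}$.
\end{proof}

We now show that $V/L$ is equivariantly homeomorphic to
\[
Y:=\bigl\{(r,y)\in\R^n\times\R^3:\ \min_j r_j=|y|\bigr\}.
\]
Cover $V$ and $Y$ by the closed sets
\[
V_i:=\{z\in V:\ |z_i|=\min_j|z_j|\},\qquad Y_i:=\{(r,y)\in Y:\ r_i=|y|\}.
\]
For $r'=(r_j)_{j\ne i}\in\R_{\ge0}^{n-1}$ put $\mu:=\min_{j\ne i}r_j$. Define maps
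\[
V_i/L\ \xleftarrow{\ p_i\ }\ \R_{\ge0}^{n-1}\times B_i\ \xrightarrow{\ q_i\ }\ Y_i
\]
as follows, where $u\in K_i$ and brackets denote $L$-orbits:
\begin{align*}
p_i(r',[u])&:=[z],& z_j&=r_ju_j\ \ (j\ne i),& z_i&=\mu u_i;\\
q_i(r',[u])&:=(r,y),& y&=\mu\,h_i([u]),& r_i&=|y|.
\end{align*}
Both maps are continuous and surjective. Both retain $r'$, and $B_i$ is compact, so they are proper and hence are quotient maps. Both are injective where $\mu>0$. Where $\mu=0$, both collapse $\{r'\}\times B_i$ to a point; for $p_i$ this is (ii), since $z$ then has at least two zero coordinates. So $p_i$ and $q_i$ have the same fibres and induce a homeomorphism
\[
f_i\colon V_i/L\to Y_i.
\]

Let $j\ne i$. Each of the conditions $p_i(r',b)\in V_j/L$ and $q_i(r',b)\in Y_j$ says that $r_j=\mu$ and that either $\mu=0$ or $b\in S$. Hence $f_i$ maps $(V_i\cap V_j)/L$ onto $Y_i\cap Y_j$. Since $h_i$ is the identity on $S$, it does so by the formula
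\[
[(r_1u_1,\dots,r_nu_n)]\longmapsto\bigl(r,\ (\min_k r_k)\,[u]\bigr),\qquad r\in\R^n_{\ge0},\ u\in K,
\]
which does not involve $i$. So the maps $f_i$ agree on overlaps, and so do their inverses. They glue to a homeomorphism $V/L\to Y$, which is equivariant by Lemma~\ref{balls}.

Finally, for each $y$, every line in $\R^n$ parallel to $(1,\dots,1)$ contains exactly one point $r$ with $\min_jr_j=|y|$, and this point depends continuously on the line and on $y$. So orthogonal projection of $r$ to the hyperplane $\sum r_j=0$ is an equivariant homeomorphism of $Y$ onto $\{\sum r_j=0\}\oplus\R^3$. This proves Theorem~\ref{model}.

\medskip
Now assume (a)--(d). By Lemmas \ref{omega} and~\ref{generate}, the group $G/L\cong\si(G)$ is generated by transpositions $\si(g)$ with $g\in\Omega$. By (b) there are at most two such transpositions, and if there are two, they are disjoint. Each acts on $\{\sum r_j=0\}$ by a reflection. By Lemma~\ref{omega}, each reverses the orientation of $S$ and has a fixed point on $S$, so it acts on $\R^3$ by a reflection too. If there are two generators, then on each summand their reflections are distinct and commute, and so have orthogonal normals.

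Thus each generator acts on $V/L\cong\R^{m+4}$ as $-E$ on a plane and as $E$ on its orthogonal complement, and the planes of different generators are orthogonal. If $k\le2$ is the number of generators, then
\[
V/G\cong(\Cb/{\pm1})^k\times\R^{m+4-2k}\cong\R^{m+4},
\]
because squaring identifies $\Cb/{\pm1}$ with $\Cb$. This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{Ay} A.~Ayzenberg, \emph{Torus action on quaternionic projective plane and related spaces}, arXiv:1903.03460.

\bibitem{AG} A.~Ayzenberg, V.~Gorchakov, \emph{Toric orbit spaces which are manifolds}, arXiv:2302.02058.

\bibitem{Br} G.~E.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{Ku} N.~H.~Kuiper, \emph{The quotient space of $\Cb P(2)$ by complex conjugation is the $4$-sphere}, Math. Ann. \textbf{208} (1974), 175--177.

\bibitem{La} C.~Lange, \emph{When is the underlying space of an orbifold a manifold?}, arXiv:1307.4875.

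\bibitem{La2} C.~Lange, \emph{Characterization of finite groups generated by reflections and rotations}, arXiv:1509.06771.

\bibitem{Ma} W.~S.~Massey, \emph{The quotient space of the complex projective plane under conjugation is a $4$-sphere}, Geom. Dedicata \textbf{2} (1973), 371--374.

\bibitem{Mi} M.~A.~Mikhailova, \emph{On the quotient space modulo the action of a finite group generated by pseudoreflections}, Math. USSR-Izv. \textbf{24} (1985), 99--119.

\bibitem{Sp} E.~H.~Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{St1} O.~G.~Styrt, \emph{On the orbit space of a compact linear Lie group with commutative connected component}, Trans. Moscow Math. Soc. (2009), 171--206; arXiv:1411.5958.

\bibitem{St2} O.~G.~Styrt, \emph{Topological and homological properties of the orbit space of a compact linear Lie group with commutative connected component}, arXiv:1607.06907.

\end{thebibliography}

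\end{document}
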